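\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}^{1}}
\def\M{\mathcal{M}}
\def\U{\mathcal{U}}
\def\G{\Gamma}
\def\e{\varepsilon}
\def\pz{\partial_{z}}
\def\GL{\mathrm{GL}}
\def\gl{\mathfrak{gl}}
\def\Gal{\mathrm{Gal}}
\def\Lie{\mathrm{Lie}}

\begin{document}
\title[The parameterized density theorem and its converse]{The parameterized density theorem: confluence, a converse, and a question of Sibuya}
\author{Claude}
\date{Autonomous unpublished manuscript}
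\subjclass[2020]{34M15, 12H20, 34M40, 34M50}

\begin{abstract}
Dreyfus proved that the monodromy, the exponential torus and the Stokes operators are Kolchin dense in a local parameterized differential Galois group, once the parameters are confined to a small generic polydisc. We prove density over the whole parameter domain, where singular points may merge and formal types may degenerate. We then prove a converse: we determine which linear differential algebraic groups are local Galois groups, and which are global Galois groups with prescribed singular points. On the way we characterize the groups that have a finitely generated Kolchin-dense subgroup. Finally, we answer a question of Sibuya: for every monic polynomial $p$ of degree at least three, the Stokes multipliers of $y''=(p(z)+t)y$ are differentially transcendental in $t$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

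We study linear differential systems
$$\pz Y(z,t)=A(z,t)Y(z,t),$$
where $A$ is an $m\times m$ meromorphic matrix and $t=(t_{1},\dots,t_{n})$ ranges over a domain $U\subset\C^{n}$.

Without parameters, two theorems of Ramis describe the differential Galois group (see \cite{VdPS}, Chapters 8 and 11). The density theorem says that it is the Zariski closure of the group generated by the monodromy, the exponential tori and the Stokes matrices. The second theorem is a converse. Let $L(G)$ be the subgroup generated by the tori of a linear algebraic group $G$. Then $G$ is a local Galois group exactly when $G/L(G)$ has one topological generator. It is the group of a system with singularities among $r+1$ given points of $\PP$ exactly when $G/L(G)$ has $r$ topological generators.

With parameters, the Galois group of Cassidy and Singer \cite{CS} is a linear differential algebraic group, and the relevant topology is that of Kolchin. Mitschi and Singer \cite{MS} proved a density theorem for regular singularities. Dreyfus \cite{Dr} proved it for irregular ones, both locally and for rational systems. This work leaves three problems.

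First, the local theorem of \cite{Dr} concerns a single singular point, and $U$ must be replaced by a small polydisc on which the formal type does not degenerate. This enlarges the base field, so it could make the group smaller. It also excludes confluence, which has been studied from other points of view in \cite{Gl,LaR,Kl}.

Second, the converse is known only in a weak form. By \cite{MS,Dr}, a group is a global Galois group, for some unspecified set of singular points, if and only if it has a finitely generated Kolchin-dense subgroup. Minchenko, Ovchinnikov and Singer \cite{MOS} ask for a description of these groups by their structure. One was given in \cite{S13} for algebraic groups, and in \cite{MOS} for groups whose reductive quotient is constant.

Third, Sibuya \cite{Si} asked whether a Stokes multiplier of $y''=(z^{3}+t)y$ satisfies an algebraic differential equation in $t$. Only linear equations are considered in \cite{Dr}, \S3.2.

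We solve these three problems.

\medskip
The first section contains the analysis. We recall the group $\G_{V}$ generated by the monodromy, the exponential tori and the Stokes matrices over a good polydisc $V\subset U$. We then construct rational models of analytic systems, and systems with prescribed generators.

The second section contains the main results. Let $D$ be the unit disc.

\medskip\noindent
\textbf{Density theorem (see Theorem \ref{density} below).}
\textit{Let $A$ be meromorphic on $D\times U$ and holomorphic on $\{\rho<|z|<1\}\times U$ for some $\rho<1$. For every good polydisc $V\subset U$, the group $\G_{V}$ is Kolchin dense in the Galois group over the field of meromorphic functions on $D\times U$.}

\medskip
Nothing is assumed about the singular points inside the disc. The hypothesis near the boundary cannot be dropped (Example \ref{sharp}). The proof reduces the statement to the theorem of Dreyfus on rational systems, which we use as an input.

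For a linear differential algebraic group $G$, let $G_{s}$ be the Zariski closure of the group of $s$-jets of its elements, and let $N_{s}$ be the unipotent radical of $G_{s}$. Put
$$\delta(G)=\sup_{s}\ \dim N_{s}/[N_{s},N_{s}].$$
Let $L(G)$ be the closed subgroup generated by the constant tori of $G$ (see \S\ref{jets}).

\medskip\noindent
\textbf{Theorem (see Theorem \ref{fg} below).}
\textit{$G$ has a finitely generated Kolchin-dense subgroup if and only if $\delta(G)<\infty$, if and only if Kolchin density in $G$ can be tested on jets of one fixed order.}

\medskip\noindent
\textbf{Converse of the density theorem (see Theorem \ref{local} below).}
\textit{$G$ is a local parameterized Galois group over some polydisc if and only if $\delta(G)<\infty$ and $G/L(G)$ has one topological generator.}

\medskip
In the third section we first give the global form of the converse.

\medskip\noindent
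\textbf{Theorem (see Theorem \ref{global} below).}
\textit{$G$ is the parameterized Galois group of a rational system whose finite poles lie among $r$ given points if and only if $\delta(G)<\infty$ and $G/L(G)$ has $r$ topological generators.}

\medskip
We end with Sibuya's question. The proof, which can be read independently, uses exponential tori in the variable $t$ instead of $z$.

\medskip\noindent
\textbf{Theorem (see Theorem \ref{sibuya} below).}
\textit{Let $p$ be a monic polynomial of degree $d\geq3$. No Stokes multiplier of $y''=(p(z)+t)y$ satisfies a nonzero algebraic differential equation whose coefficients are entire functions of order less than $\frac12+\frac1d$. For $d=3$, two consecutive multipliers are differentially independent over such functions.}

\section{Analytic systems depending on parameters.}

In \S\ref{gen} we recall the analytic generators. In \S\ref{birk} we replace a system on a disc by a rational one. In \S\ref{real} we construct systems with given generators.

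\subsection{The analytic generators.}\label{gen}
Let $U\subset\C^{n}$ be a connected open set, $n\geq1$, and let $\Delta=\{\partial_{t_{1}},\dots,\partial_{t_{n}}\}$. We write $\M_{\Omega}$ for the field of meromorphic functions on $\Omega$. Polydiscs are open and nonempty. We consider two kinds of systems $\pz Y=AY$:
\begin{itemize}
\item \emph{rational systems}, for which $X=\PP$ and $A$ has entries in $\M_{U}(z)=\M_{\PP\times U}$;
\item \emph{systems on the disc}, for which $X=D$, $A$ has entries in $\M_{D\times U}$, and
\begin{equation}\label{H}
A\text{ is holomorphic on }\{\rho<|z|<1\}\times U\text{ for some }\rho<1.
\end{equation}
\end{itemize}
Fix $z_{0}\in\C$, not a pole of $A$ in the first case and in the annulus in the second. The \emph{normalized solution} is the solution $Y\in\GL_{m}(\M_{U}[[z-z_{0}]])$ with $Y(z_{0},t)=I$.

By \cite{Dr}, \S1.2, \S1.4 and \S2.5, every nonempty open subset of $U$ contains a polydisc $V$ with the following properties. The singular points in $X$ are holomorphic functions of $t\in V$ that never meet. At each of them, in a local coordinate $z$, there is a formal solution $\hat H(z,t)z^{\Lambda(t)}e^{Q(z,t)}$ with $Q=\mathrm{Diag}(q_{a})$ and with coefficients holomorphic on $V$. The levels are constant, and distinct singular directions do not cross. The sums of the formal solution depend analytically on $t$. We call such a polydisc \emph{good}. A polydisc contained in a good one is good.

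Three kinds of matrices in $\GL_{m}(\M_{V})$ act on the right on the formal solution.
\begin{itemize}
\item The formal monodromy.
\item The exponential torus $S(\C)$. Here $S$ is the diagonal torus defined by the equations $\prod c_{a}^{\nu_{a}}=1$, for all $\nu\in\Z^{m}$ with $\sum\nu_{a}q_{a}=0$.
\item The Stokes matrices $St_{\theta}$. They satisfy
\begin{equation}\label{sto}
(St_{\theta}-I)_{ab}\neq0\ \Longrightarrow\ e^{q_{a}-q_{b}}\text{ has maximal decay in the direction }\theta.
\end{equation}
\end{itemize}
Continuing $Y$ along a path to the singular point and comparing it with a sum of the formal solution, we let these matrices act on $Y$.

\begin{defi}
$\G_{V}\subset\GL_{m}(\M_{V})$ is the group generated by the matrices so obtained, for all singular points in $X$ and all paths.
\end{defi}

The monodromy around a singular point is a product of the formal monodromy and of Stokes matrices. Hence $\G_{V}$ is generated by the monodromy group, finitely many exponential tori and finitely many Stokes matrices.

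We need the following characterization of the sums (\cite{LR}, Theorem II.2.1 and \S III.2). Fix $t$, and let $\hat PF$ be a formal solution with $F=z^{\Lambda}e^{Q}$. Suppose that to each arc between consecutive singular directions is attached a solution $Y_{i}$, with $Y_{i}F^{-1}$ asymptotic to $\hat P$ near the closed arc. If the transition matrices satisfy \eqref{sto}, then the $Y_{i}$ are the sums of $\hat PF$, and the transition matrices are the Stokes matrices.

\subsection{Rational models.}\label{birk}
The next two statements are versions with parameters of results of Birkhoff \cite{Bi}. What matters for us is that they hold near every point of $U$.

\begin{lem}\label{fact}
Let $Z$ be holomorphic and invertible on $\{\rho<|z|<R\}\times U$, with $R\leq\infty$, and let $t_{0}\in U$. There are a polydisc $W\ni t_{0}$ and a factorization $Z=Z_{+}Z_{-}$ such that $Z_{+}$ is holomorphic and invertible on $\{|z|<R\}\times W$, $Z_{-}$ is holomorphic and invertible on $\{\rho<|z|<\infty\}\times W$, and $Z_{-}^{\pm1}$ have at most a pole at $z=\infty$.
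\end{lem}

\begin{proof}
Birkhoff's theorem gives such a factorization $Z(z,t_{0})=B_{+}(z)B_{-}(z)$. Fix a circle in the annulus, and consider the Banach algebra of matrices with absolutely convergent Laurent series on it. Split $x=x_{+}+x_{-}$ into nonnegative and negative powers of $z$. The holomorphic map $x\mapsto(I+x_{+})(I+x_{-})$ has the identity as its differential at $0$. By the inverse function theorem, for $t$ near $t_{0}$,
$$B_{+}^{-1}ZB_{-}^{-1}=(I+x_{+})(I+x_{-}),$$
with $x$ small and holomorphic in $t$. Put $Z_{+}=B_{+}(I+x_{+})$ and $Z_{-}=(I+x_{-})B_{-}$. The identity $Z=Z_{+}Z_{-}$ continues each factor across the circle.
\end{proof}

\begin{propo}\label{model}
Consider a system on the disc, and let $t_{0}\in U$. There are a polydisc $W\ni t_{0}$ and a holomorphic invertible matrix $P$ on $D\times W$ such that $PY$ is the normalized solution of a rational system, with matrix $B$ over $\M_{W}(z)$. If $V\subset W$ is good for both systems, they have the same group $\G_{V}$.
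\end{propo}

\begin{proof}
The monodromy $M(t)$ of $Y$ along the circle $|z|=|z_{0}|$ is holomorphic on $U$. Near $t_{0}$, the holomorphic functional calculus gives $M=e^{2\pi i\Lambda}$ with $\Lambda$ holomorphic. Apply Lemma \ref{fact} to the single-valued matrix $Z=Yz^{-\Lambda}$, and put $P=Z_{+}(z_{0},t)Z_{+}^{-1}$. Then
$$PY=Z_{+}(z_{0},t)\,Z_{-}\,z^{\Lambda}.$$
The matrix $B=\pz(PY)(PY)^{-1}$ is meromorphic on $D\times W$, holomorphic for $\rho<|z|<\infty$, and meromorphic at $\infty$. Hence it is rational in $z$.

The gauge transformation $P$ does not change the generators at the singular points in $D$. The only other possible singular point is $\infty$. There the exponential torus and the Stokes matrices are trivial, and the monodromy is $M^{-1}$, which already lies in $\G_{V}$.
\end{proof}

\subsection{Systems with prescribed generators.}\label{real}
For a diagonal torus $S\subset\GL_{m}$ and a character $\chi$ of $S$, let $\gl_{m}^{\chi}$ be the weight space of $\chi$ for the action by conjugation. It is defined over $\Q$. If $\chi\neq0$, its elements are nilpotent.

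\begin{defi}
An \emph{$r$-datum} over a field $k$ of characteristic zero consists of
\begin{itemize}
\item a diagonal torus $S$;
\item matrices $g_{1},\dots,g_{r}\in\GL_{m}(k)$ whose product $\gamma=g_{1}\cdots g_{r}$ normalizes $S$;
\item finitely many matrices $u_{i}=\exp x_{i}$, with $x_{i}\in\gl_{m}^{\chi_{i}}(k)$ and $\chi_{i}\neq0$.
\end{itemize}
For $r=0$ we put $\gamma=I$.
\end{defi}

\begin{propo}\label{realize}
Consider an $r$-datum over $\M_{U}$.
\begin{enumerate}
\item There are a polydisc $V\subset U$ and a system on $D\times V$, holomorphic outside $z=0$, for which $\G_{V}$ is generated by $S(\C)$, $\gamma$ and the $u_{i}$.
\item Let $\alpha_{1},\dots,\alpha_{r}\in\M_{U}$ be distinct. There are a polydisc $V\subset U$ and a rational system over $\M_{V}(z)$, whose finite poles are simple and among the $\alpha_{j}$, for which $\G_{V}$ is generated by $S(\C)$, the $g_{j}$ and the $u_{i}$.
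\end{enumerate}
\end{propo}

\begin{proof}
We shrink $V$ freely. In particular, all the data are holomorphic and bounded, and $\gamma=e^{2\pi i\Lambda}$ with $\Lambda$ holomorphic and bounded. Replacing the list of the $u_{i}$ by $u_{1},u_{1}^{-1},u_{2},u_{2}^{-1},\dots$, we may assume that it is a list $u_{1},\dots,u_{\ell}$ with $u_{\ell}\cdots u_{1}=I$. It is enough to obtain the required generators for some fundamental solution $Y$, because passing to $Y(z_{0},t)^{-1}Y$ does not change them.

\smallskip
(1) \emph{The formal model.} Conjugation by $\gamma$ permutes the weights of $S$ on $\C^{m}$. So it induces an automorphism of $S$ of finite order, independent of $t$. Choose a basis $(h_{a})$ of $\Lie\,S(\C)$ and distinct rational numbers $\kappa_{a}>\ell$ such that $\gamma h_{a}\gamma^{-1}=e^{2\pi i\kappa_{a}}h_{a}$. Put
$$Q(z)=\sum_{a}h_{a}z^{-\kappa_{a}},\qquad F=z^{\Lambda}e^{Q}.$$
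Then $\gamma Q(e^{2\pi i}z)\gamma^{-1}=Q(z)$, so $F(e^{2\pi i}z)=F(z)\gamma$. Since the $\kappa_{a}$ are distinct, $\chi(Q)\neq0$ for every nonzero character $\chi$ of $S$. Thus $F$ has formal monodromy $\gamma$ and exponential torus $S(\C)$.

\emph{The Stokes matrices.} Consecutive directions of maximal decay of $e^{\chi_{i}(Q)}$ are less than $2\pi/\ell$ apart. So there are $0<\theta_{1}<\dots<\theta_{\ell}<2\pi$ such that $e^{\chi_{i}(Q)}$ has maximal decay in the direction $\theta_{i}$. Choose small disjoint closed intervals around the $\theta_{i}$ on which these exponentials decay. Let $b_{i}$ be a smooth function of $\arg z$, equal to $0$ before the $i$-th interval and to $1$ after it. For $0\leq\arg z\leq2\pi$, put
$$\Phi=F\exp(b_{\ell}x_{\ell})\cdots\exp(b_{1}x_{1}).$$
Then
$$\Omega:=(\partial_{\bar z}\Phi)\Phi^{-1}=\sum_{i}(\partial_{\bar z}b_{i})\,e^{\chi_{i}(Q)}z^{\Lambda}x_{i}z^{-\Lambda}$$
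is smooth on $\C$, flat at $z=0$ uniformly in $t$, and holomorphic in $t$.

Let $T$ be the Cauchy transform on the disc $|z|\leq\eta$. It is a right inverse of $\partial_{\bar z}$, of norm at most $2\eta$ on continuous functions. For small $\eta$, a Neumann series solves $P=I-T(P\Omega)$, with $P$ invertible and holomorphic in $t$. We have $\partial_{\bar z}P=-P\Omega$. By interior elliptic estimates, $P$ is smooth in $z$, locally uniformly in $t$. Since $\partial_{\bar z}P$ is flat at $0$, the Taylor series $\hat P$ of $P$ is a series in $z$ alone. Its coefficients are holomorphic in $t$.

The matrix $Y=P\Phi$ is holomorphic, and its monodromy is $\gamma u_{\ell}\cdots u_{1}=\gamma$. Hence $A=(\pz Y)Y^{-1}$ is single-valued. It is bounded by a power of $1/|z|$, so it is meromorphic along $z=0$. It has the formal solution $\hat PF$. Put $Y_{i}=Y(u_{i}\cdots u_{1})^{-1}$ for $0\leq i\leq\ell$, and $\theta_{0}=0$, $\theta_{\ell+1}=2\pi$. Near the arc $[\theta_{i},\theta_{i+1}]$, the matrix $Y_{i}F^{-1}$ differs from $P$ by a flat matrix. The transition matrices $u_{i}^{\pm1}$ satisfy \eqref{sto}. By the characterization in \S\ref{gen}, they are the Stokes matrices in the directions $\theta_{i}$, and the other Stokes matrices in $[0,2\pi[$ are trivial. Rescaling $z$ gives (1).

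\smallskip
(2) Shrink $V$ so that the $\alpha_{j}(t)$ stay in disjoint small discs. Choose simple loops around these discs that freely generate the fundamental group of their complement in $\C$. Order and orient them so that monodromies $g_{j}$ along them give the monodromy $\gamma$ along a large clockwise circle.

The $g_{j}(t)$ define a holomorphic vector bundle, with a connection in $z$, on the complement of the graphs of the $\alpha_{j}$ in $\C\times V$. Extend it across the $j$-th graph by means of the matrix $(z-\alpha_{j})^{\Lambda_{j}(t)}$, where $\Lambda_{j}$ is holomorphic and gives the required monodromy. By Grauert's theorem the extended bundle is trivial on $\C\times V$. We obtain a multivalued invertible matrix $Y_{\mathrm{in}}$, with monodromies $g_{j}$, whose logarithmic derivative has at most simple poles at the $\alpha_{j}$.

Let $Y_{\infty}(z,t)=Y(1/z,t)$, with $Y$ as constructed in (1). The matrix $Y_{\mathrm{in}}Y_{\infty}^{-1}$ is single-valued for large $|z|$. Write it as $Z_{+}Z_{-}$ by Lemma \ref{fact}. Then
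$$Z_{+}^{-1}Y_{\mathrm{in}}=Z_{-}Y_{\infty}$$
solves a rational system. The left side gives its poles and its generators at finite distance, and the right side gives its generators at $\infty$.
\end{proof}

\section{The density theorem and its converse.}

After fixing notation in \S\ref{basic}, we prove the density theorem in \S\ref{dens}. In \S\ref{jets} and \S\ref{fingen} we study linear differential algebraic groups through their jets. The converse is proved in \S\ref{conv}.

\subsection{Basic facts.}\label{basic}
Let $k$ be a $\Delta$-field of characteristic zero, let $\U$ be a universal $\Delta$-extension of $k$ \cite{Kol}, and let $\mathcal C$ be the field of constants of $\U$. A linear differential algebraic group is a Kolchin closed subgroup of $\GL_{m}(\U)$. For subsets of $\GL_{m}(\U)$, the words closed and dense refer to the Kolchin topology.

Let $K\subset k((z-z_{0}))$ be a $(\pz,\Delta)$-field containing $k(z)$ and the entries of $A$, and let $Y$ be the normalized solution. The parameterized Galois group is
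\begin{multline*}
\Gal(A/K)=\{g\in\GL_{m}(\U)\mid R(Yg)=0\\
\text{for every $\Delta$-polynomial $R$ over $K$ with }R(Y)=0\}.
\end{multline*}
It is a closed subgroup defined over $k$, and it is the group of \cite{CS} after extension of the constants (see \cite{Dr}, \S2.2 and \S2.3). It can only decrease when $K$ grows. For a rational system it is the same over $k(z)$ and over $k'(z)$, for any $\Delta$-extension $k'$ of $k$, because $k'$ and $k((z-z_{0}))$ are linearly disjoint over $k$.

We use the following facts from \cite{Dr}.

\begin{propo}[\cite{Dr}, \S2.4 and the proof of Theorem 2.24]\label{input}
Let $V$ be a good polydisc.
\begin{enumerate}
\item The elements of $\G_{V}$ preserve the $\Delta$-polynomial relations of $Y$ over $\M_{X\times V}$.
\item For a rational system, the subfield of $\M_{V}(z)\langle Y\rangle_{\Delta}$ fixed by $\G_{V}$ is $\M_{V}(z)$.
\end{enumerate}
\end{propo}

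We also use Seidenberg's theorem \cite{Sei}: if $k_{0}\subset\M_{U}$ and $k_{1}\supset k_{0}$ are finitely generated $\Delta$-fields, then $k_{1}$ embeds over $k_{0}$ in $\M_{V}$ for some polydisc $V\subset U$.

Our main tool is the sequence of prolongations of a group, as in \cite{Bu,MOS}. Let $\e=(\e_{1},\dots,\e_{n})$, and regard $J_{s}=\GL_{m}(\U[\e]/(\e)^{s+1})$ as an algebraic group over $\U$. The map
$$j_{s}:\GL_{m}(\U)\to J_{s},\qquad g\mapsto\sum_{|\nu|\leq s}\frac{\partial_{t}^{\nu}g}{\nu!}\,\e^{\nu},$$
is a group homomorphism. For $\Sigma\subset\GL_{m}(\U)$, let $\Sigma_{s}$ be the Zariski closure of $j_{s}(\Sigma)$. An element $g$ lies in the closure of $\Sigma$ if and only if $j_{s}(g)\in\Sigma_{s}$ for all $s$. If $G$ is a group, the truncations $G_{s+1}\to G_{s}$ are surjective and have unipotent kernels.

Let $H$ be a closed subgroup defined over $k$. Then $H=j_{s}^{-1}(H_{s})$ for large $s$. By Chevalley's theorem, $H_{s}$ is the stabilizer of a line $[v]$ in a representation of $J_{s}$, both defined over $k$. Let $\pi$ be the composition of this representation with $j_{s}$. We call $(\pi,v)$ a \emph{Chevalley pair} for $H$. Note that $\pi$ is defined and multiplicative on $\GL_{m}(k')$ for every $\Delta$-field $k'\supset k$.

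\begin{lem}\label{chev}
If the point $[\pi(Y)v]$ of projective space is $K$-rational, then $\Gal(A/K)\subset H$.
\end{lem}

\begin{proof}
We have $\pi(Y)v\wedge w=0$ for a nonzero vector $w$ over $K$. If $g\in\Gal(A/K)$, then $\pi(Y)\pi(g)v\wedge w=0$ too. Hence $[\pi(g)v]=[v]$.
\end{proof}

\begin{coro}\label{rat}
For a rational system and a good polydisc $V\subset U$, the closure of $\G_{V}$ is $\Gal(A/\M_{U}(z))$. In particular, it is defined over $\M_{U}$.
\end{coro}

\begin{proof}
The closure $H$ is defined over $\M_{V}$. For a Chevalley pair, $\G_{V}$ fixes $[\pi(Y)v]$. Proposition \ref{input} and Lemma \ref{chev} give $H=\Gal(A/\M_{V}(z))=\Gal(A/\M_{U}(z))$.
\end{proof}

\subsection{The density theorem on the whole parameter domain.}\label{dens}

\begin{theo}\label{density}
Let $A$ be meromorphic on $D\times U$ and satisfy \eqref{H}. For every good polydisc $V\subset U$, the group $\G_{V}$ is Kolchin dense in $\Gal(A/\M_{D\times U})$.
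\end{theo}

\begin{proof}
Cover $U$ by polydiscs $W$ as in Proposition \ref{model}, with matrices $P_{W}$ and $B_{W}$. Put $H^{W}=\Gal(B_{W}/\M_{W}(z))$. By Proposition \ref{model} and Corollary \ref{rat}, $H^{W}$ is the closure of $\G_{V'}$ for every $V'\subset W$ that is good for $A$ and $B_{W}$.

We first glue the groups $H^{W}$. For each $s$, consider the $\Delta$-polynomials over $\M_{W}$ of order and degree at most $s$ that vanish on $H^{W}$. For a fixed ordering of the monomials, this vector space has a unique basis in reduced echelon form. If $W_{1}$ and $W_{2}$ meet, their intersection is connected and contains a polydisc $V'$ that is good for $A$, $B_{W_{1}}$ and $B_{W_{2}}$. The two bases agree on $V'$, hence on $W_{1}\cap W_{2}$. So their coefficients define meromorphic functions on $U$. We obtain a closed subgroup $H$, defined over $\M_{U}$, which becomes $H^{W}$ over each $\M_{W}$. Restriction to a smaller polydisc does not change the equations satisfied by $\G_{V}$. Therefore $H$ is the closure of $\G_{V}$ for every good $V$.

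By Proposition \ref{input}(1), $H\subset\Gal(A/\M_{D\times U})$. For the other inclusion, take a Chevalley pair $(\pi,v)$ for $H$ over $\M_{U}$. By Proposition \ref{input}(2), the ratios of the coordinates of $\pi(P_{W}Y)v$ lie in
$$\M_{V'}(z)\cap\M_{W}((z-z_{0}))=\M_{W}(z).$$
Since $\pi(Y)v=\pi(P_{W})^{-1}\pi(P_{W}Y)v$, the ratios of the coordinates of $\pi(Y)v$ extend meromorphically to $D\times W$. These extensions agree on overlaps, because they agree near $z=z_{0}$. Thus $[\pi(Y)v]$ is $\M_{D\times U}$-rational, and Lemma \ref{chev} concludes the proof.
\end{proof}

\begin{rem}\label{same}
In particular, the Galois group does not change when $U$ is shrunk. Suppose that $z=0$ is the only singular point. The local base field of \cite{Dr} over $V$ contains $\M_{D\times U}$, so the local group of \cite{Dr} lies between $\G_{V}$ and ours. Hence the two groups have the same equations, and Theorem \ref{density} contains Theorem 2.20 of \cite{Dr} for such systems. In \cite{Dr} the radius of convergence may depend on $t$; by Baire's theorem it is bounded below on a smaller polydisc.
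\end{rem}

\begin{ex}
Take $A=1/(z^{2}-t)$ and $U=\{|t|<1/4\}$. The singular points $\pm\sqrt t$ merge at $t=0$. The group $\G_{V}$ is generated by $e^{\pi i/\sqrt t}$, which does not extend meromorphically to $U$. Its closure is
$$\big\{g\ \big|\ 2t\,\partial_{t}(\partial_{t}g/g)+3\,\partial_{t}g/g=0\big\}.$$
This is the Galois group over $\M_{D\times U}$.
\end{ex}

\begin{ex}\label{sharp}
Condition \eqref{H} can fail in two ways, and each gives a counterexample. Let $U=\C$ and $V\subset\{|t|>1\}$. For $A=1/t$, the polar set contains a whole fibre. For $A=1/(2(z-t))$, a singular point leaves the disc. In both cases $\G_{V}$ is trivial. The solutions $e^{(z-z_{0})/t}$ and $((z-t)/(z_{0}-t))^{1/2}$ are not meromorphic on $D\times U$, so the Galois groups are not trivial.
\end{ex}

\subsection{Constant tori.}\label{jets}
Let $G\subset\GL_{m}(\U)$ be a closed subgroup. A \emph{constant torus} is a conjugate in $\GL_{m}(\U)$ of a group $S(\mathcal C)$, where $S$ is a diagonal torus. We regard $S$ as a subgroup of $J_{s}$, formed by matrices independent of $\e$. Then $S(\mathcal C)_{s}=S$. The group $S(\Q)$ has a cyclic subgroup that is dense in $S(\mathcal C)$.

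Let $L(G)$ be the closure of the subgroup generated by the constant tori contained in $G$. It is normal in $G$. For the algebraic group $G_{s}$, we let $L(G_{s})$ be the subgroup generated by all its tori, as Ramis does. For Zariski dense subgroups of a torus, the next lemma is due to Cassidy (\cite{C72}, Proposition 31).

\begin{lem}\label{torus}
After conjugating $G$, there is a diagonal torus $S$ such that $S(\mathcal C)\subset G$ and $S$ is a maximal torus of every $G_{s}$. Moreover, $L(G)_{s}=L(G_{s})$.
\end{lem}

\begin{proof}
Let $g$ be a generic point of the identity component of $G$, over a finitely generated field of definition. Conjugate so that $g$ is in Jordan form, with diagonal part $c$. Each diagonal block of $j_{s}(g)$ is the corresponding eigenvalue times a unipotent matrix. So the semisimple part of $j_{s}(g)$ is $c$, and $c\in G_{s}$. Let $S$ be the identity component of the Zariski closure of the group generated by $c$. Then $S\subset G_{s}$ for all $s$, whence $S(\mathcal C)\subset G$.

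The dimension of $S$ is the rank of the multiplicative group generated by the eigenvalues of $g$. That the eigenvalues satisfy given multiplicative relations, in some order, is a Zariski closed condition over $\Q$. Since $g$ is Zariski generic in $G_{0}^{\circ}$, this rank is at least the corresponding rank for any element of $G_{0}^{\circ}$. Hence $S$ is a maximal torus of $G_{0}$, and therefore of $G_{s}$.

Finally, $L(G)_{s}$ is normal in $G_{s}$, is generated by tori, and contains a maximal torus. So it equals $L(G_{s})$.
\end{proof}

The following lemma produces elements of $G$ from elements of the groups $G_{s}$.

\begin{lem}\label{lift}
Let $\Sigma\subset\GL_{m}(\U)$ be closed, and let $Z\subset\GL_{m}$ be a Zariski closed subset defined over $\Q$. Let $x\in Z(\U[[\e]])$, and suppose that its truncations satisfy $x_{s}\in\Sigma_{s}$ for all $s$. Then $x_{s}\in(\Sigma\cap Z)_{s}$ for all $s$.
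\end{lem}

\begin{proof}
Write $x=\sum x^{(\nu)}\e^{\nu}/\nu!$. For a $\Delta$-polynomial $R$ over $\U$ in a matrix indeterminate, let $\mathrm{ev}(R)$ be obtained by substituting $x^{(\nu)}$ for the $\nu$-th derivative of the indeterminate. Put
$$\varphi(R)=\sum_{\nu}\mathrm{ev}(\partial_{t}^{\nu}R)\,\e^{\nu}/\nu!\ \in\U[[\e]].$$
This is a ring homomorphism. It sends the indeterminate to $x$ and transforms $\partial_{t_{i}}$ into $\partial_{\e_{i}}$. So its kernel is a prime $\Delta$-ideal. The kernel contains the ideal of $\Sigma$, since that ideal is stable under $\Delta$ and killed by $\mathrm{ev}$. It contains the equations of $Z$ over $\Q$, since $\varphi(R)=R(x)$ for these. By the differential Nullstellensatz, it contains the ideal of $\Sigma\cap Z$. Thus $\mathrm{ev}$ kills this ideal, which is the claim.
\end{proof}

\begin{lem}\label{roots}
Let $S$ be as in Lemma \ref{torus}.
\begin{enumerate}
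\item Every coset of $L(G)$ in $G$ contains an element that normalizes $S$.
\item For each $s$ there are finitely many $u_{i}\in G\cap\exp\gl_{m}^{\chi_{i}}$, with $\chi_{i}\neq0$, such that the algebraic group generated by $S$ and the $j_{s}(u_{i})$ contains $L(G_{s})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Sigma=gL(G)$, so that $\Sigma_{s}=j_{s}(g)L(G_{s})$. The maximal tori $g^{-1}Sg$ and $S$ of $L(G_{0})$ are conjugate in $L(G_{0})$. Hence some $x_{0}\in\Sigma_{0}$ normalizes $S$.

Suppose that $x_{s}\in\Sigma_{s}$ normalizes $S$, and lift it to $y\in\Sigma_{s+1}$. Let $E$ be the kernel of $L(G_{s+1})\to L(G_{s})$. Then $y^{-1}Sy$ and $S$ are maximal tori of $SE$, so they are conjugate under $E$. Hence some $x_{s+1}\in yE$ normalizes $S$.

In the limit we get $x\in\GL_{m}(\U[[\e]])$ such that $x_{0}^{-1}x$ commutes with $S$. By Lemma \ref{lift}, applied to the normalizer $Z$ of $S$ in $\GL_{m}$, the set $\Sigma\cap Z$ is not empty.

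(2) Choose the $u_{i}$ so that the algebraic group $H$ in question has maximal dimension. It is connected, being generated by a torus and by unipotent elements. So it contains $j_{s}(u)$ for every $u\in G\cap\exp\gl_{m}^{\chi}$ and every $\chi\neq0$.

The maps of weight spaces $\Lie(G_{s'+1})^{\chi}\to\Lie(G_{s'})^{\chi}$ are surjective. Thus every element of $\Lie(G_{s})^{\chi}$ is the truncation of some $\xi\in\gl_{m}^{\chi}(\U[[\e]])$ whose truncations lie in the $\Lie(G_{s'})$. Apply Lemma \ref{lift} with $\Sigma=G$, $Z=\exp\gl_{m}^{\chi}$ and $x=\exp\xi$. It shows that $H$ contains $\exp\Lie(G_{s})^{\chi}$.

The group generated by $S$ and all the sets $\exp\Lie(G_{s})^{\chi}$, $\chi\neq0$, is normalized by the centralizer of $S$ in $G_{s}^{\circ}$. Together with this centralizer it generates $G_{s}^{\circ}$. So it is normal in $G_{s}^{\circ}$, and it contains $L(G_{s})$.
\end{proof}

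\subsection{Density at a finite order.}\label{fingen}
Let $N_{s}$ be the unipotent radical of $G_{s}$, and put $M_{s}=N_{s}/[N_{s},N_{s}]$. Since $N_{s+1}$ is the inverse image of $N_{s}$, the dimension of $M_{s}$ is nondecreasing. Recall that $\delta(G)=\sup_{s}\dim M_{s}$.

\begin{theo}\label{fg}
For a linear differential algebraic group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ has a finitely generated Kolchin-dense subgroup.
\item $\delta(G)<\infty$.
\item There is an $s$ such that every subgroup $\G\subset G$ with $\G_{s}=G_{s}$ is Kolchin dense in $G$.
\end{enumerate}
\end{theo}

\begin{proof}
(1)$\Rightarrow$(2). Suppose that $b$ elements generate a dense subgroup. The Levi decomposition gives
$$G_{s}/[N_{s},N_{s}]=M_{s}\rtimes R,\qquad R\simeq G_{0}/N_{0}.$$
Let $M'$ be the $R$-submodule of $M_{s}$ generated by the $M_{s}$-components of the $b$ elements. The algebraic subgroup $M'\rtimes R$ contains their images, so $M'=M_{s}$.

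Filter $\Lie(J_{s})$ by the powers of $(\e)$. The quotients are sums of copies of the $G_{0}$-module $\gl_{m}$. Hence each simple summand of the semisimple $R$-module $M_{s}$ is a composition factor of $\gl_{m}$. So the image of the group algebra of $R$ in $\mathrm{End}(M_{s})$ has dimension at most $m^{4}$. Therefore $\dim M_{s}\leq bm^{4}$.

(2)$\Rightarrow$(3). Choose $s$ with $\dim M_{s}=\delta(G)$. Let $\G_{s}=G_{s}$ and $s'\geq s$. The group $\G_{s'}\cap N_{s'}$ maps onto $N_{s}$. Since $M_{s'}\to M_{s}$ is an isomorphism, it maps onto $M_{s'}$. A subgroup of a nilpotent group that maps onto the abelianization is the whole group. So $\G_{s'}$ contains $N_{s'}$, which contains the kernel of $G_{s'}\to G_{s}$. Hence $\G_{s'}=G_{s'}$.

(3)$\Rightarrow$(1). Take $S$ as in Lemma \ref{torus}. Consider the finitely generated $\G\subset G$ such that $\G_{s}$ contains $S$ and meets every component of $G_{s}$. Choose one for which $H=\G_{s}$ has maximal dimension. Adjoining any $g\in G$ to $\G$ does not change $H^{\circ}$. So $j_{s}(g)$ normalizes $H^{\circ}$ and has finite order modulo $H^{\circ}$. In particular, $H^{\circ}$ is normal in $G_{s}$. The group $G_{s}^{\circ}/H^{\circ}$ contains no nontrivial torus, so it is unipotent and has no torsion. Hence $H^{\circ}$ contains $j_{s}(G)\cap G_{s}^{\circ}$, which is Zariski dense in $G_{s}^{\circ}$. Thus $\G_{s}=G_{s}$, and $\G$ is dense.
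\end{proof}

\subsection{The converse of the density theorem.}\label{conv}

\begin{defi}
Let $r\geq0$. We say that $G$ has property $(P_{r})$ if $\delta(G)<\infty$ and $G/L(G)$ has $r$ topological generators. The latter means that $L(G)$ and $r$ elements of $G$ generate a dense subgroup of $G$.
\end{defi}

By Lemma \ref{torus}, this property involves only the algebraic groups $G_{s}$ and finitely many elements of $G$. So it does not depend on the universal field in which a finitely generated field of definition of $G$ is embedded.

\begin{propo}\label{nec}
Suppose that a system has at most $r$ singular points in $X\cap\C$ over a good polydisc $V$. Then the closure $G$ of $\G_{V}$ has property $(P_{r})$.
\end{propo}

\begin{proof}
The closure of each exponential torus is a constant torus, and has a dense cyclic subgroup. So $G$ has a finitely generated dense subgroup, and $\delta(G)<\infty$ by Theorem \ref{fg}. The monodromy group has $r$ generators. It remains to show that each Stokes matrix $u=St_{\theta}$ lies in $L(G)$.

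Work in the basis given by the formal solution, with exponential torus $S(\C)$. Consider the characters of $S$ attached to the differences $q_{a}-q_{b}$ with $(u-I)_{ab}\neq0$. By \eqref{sto}, no nonempty sum of them vanishes, since a product of decaying exponentials decays. So there is a cocharacter $\lambda$ of $S$ that is positive on all of them. Then $\lambda(c)j_{s}(u)\lambda(c)^{-1}$ is a polynomial in $c$, with value $I$ at $c=0$. For $c\neq0$ it lies in the Zariski closed coset $j_{s}(u)L(G_{s})$. Hence this coset contains $I$. Thus $j_{s}(u)\in L(G)_{s}$ for all $s$, and $u\in L(G)$.
\end{proof}

\begin{propo}\label{suf}
If $G$ has property $(P_{r})$, there is an $r$-datum over $\U$ such that $S(\Q)$, the $g_{j}$ and the $u_{i}$ generate a dense subgroup of a conjugate of $G$.
\end{propo}

\begin{proof}
Conjugate $G$ and choose $S$ as in Lemma \ref{torus}. Let $g_{1},\dots,g_{r}$ generate $G$ topologically modulo $L(G)$. If $r\geq1$, Lemma \ref{roots}(1) allows us to change $g_{r}$ in its coset so that $g_{1}\cdots g_{r}$ normalizes $S$. Take $s$ as in Theorem \ref{fg}(3), and then the $u_{i}$ as in Lemma \ref{roots}(2). Let $\G$ be the group generated by $S(\Q)$, the $g_{j}$ and the $u_{i}$. Then $\G_{s}$ contains $L(G_{s})=L(G)_{s}$ and the $j_{s}(g_{j})$. So $\G_{s}=G_{s}$, and $\G$ is dense.
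\end{proof}

\begin{theo}[Local inverse problem]\label{local}
Let $G\subset\GL_{m}$ be a linear differential algebraic group defined over $\M_{U}$. The following are equivalent.
\begin{enumerate}
\item There are a polydisc $V\subset U$ and a matrix $A$, meromorphic on $D\times V$ and holomorphic outside $z=0$, such that $G=\Gal(A/\M_{D\times V})$.
\item $\delta(G)<\infty$ and $G/L(G)$ has one topological generator.
\end{enumerate}
\end{theo}

\begin{proof}
Theorem \ref{density} and Proposition \ref{nec} show that (1) implies (2).

Assume (2), and take the $1$-datum given by Proposition \ref{suf}. Let $k_{0}\subset\M_{U}$ be a finitely generated field of definition of $G$. The entries of the datum and of the conjugating matrix generate a $\Delta$-field over $k_{0}$. Embed it over $k_{0}$ in some $\M_{V}$, by Seidenberg's theorem. This preserves the equations of the group generated by the datum. Proposition \ref{realize}(1) gives, after shrinking $V$, a system for which $\G_{V}$ is dense in the given conjugate of $G$. Conjugating the system back and shrinking $V$ again, we make $\G_{V}$ dense in $G$. Theorem \ref{density} gives (1).
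\end{proof}

By Remark \ref{same}, the groups in (2) are also realized over the local base fields of \cite{Dr}.

\section{Applications.}

In \S\ref{inv} we solve the global inverse problem with prescribed singular points. In \S\ref{sib} we answer Sibuya's question.

\subsection{Which groups occur with prescribed singular points?}\label{inv}
Let $\U$ be a universal $\Delta$-field. The following result is the analogue with parameters of the theorem of Ramis known as the differential Abhyankar conjecture. It refines Theorem 3.11 of \cite{Dr}.

\begin{theo}\label{global}
Let $\alpha_{1},\dots,\alpha_{r}\in\U$ be distinct, with $r\geq0$, and let $G\subset\GL_{m}(\U)$ be a linear differential algebraic group. Then $G$ is the Galois group of a system over $\U(z)$ whose finite poles are among the $\alpha_{j}$ if and only if $\delta(G)<\infty$ and $G/L(G)$ has $r$ topological generators. In that case the finite poles can be taken simple.
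\end{theo}

\begin{proof}
Given such a system, embed a finitely generated $\Delta$-field containing its coefficients and the $\alpha_{j}$ in some $\M_{U}$. Corollary \ref{rat} and Proposition \ref{nec} give $(P_{r})$.

Conversely, assume $(P_{r})$ and apply Proposition \ref{suf}. Let $k_{1}\subset\U$ be a finitely generated $\Delta$-field over which $G$, the datum, the conjugating matrix and the $\alpha_{j}$ are defined. Embed $k_{1}$ in some $\M_{U}$. Proposition \ref{realize}(2) and Corollary \ref{rat} give a system over $\M_{V}(z)$ with the required poles and, after conjugating back, with group $G$. Its coefficients and its base point generate a finitely generated $\Delta$-extension of $k_{1}$. This extension embeds in $\U$ over $k_{1}$. Such changes of the field of constants do not affect the Galois group (\S\ref{basic}).
\end{proof}

Singer \cite{S13} proved that an algebraic group $G$ is a parameterized Galois group over $\U(z)$ if and only if $G^{\circ}$ is perfect. We can now add the exact number of singular points needed.

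\begin{coro}
A linear algebraic group $G\subset\GL_{m}(\U)$ has property $(P_{r})$ if and only if $G^{\circ}$ is perfect and $G/G^{\circ}$ has $r$ generators. In particular, every connected perfect group is the parameterized Galois group of a system with coefficients in $\U[z]$.
\end{coro}

\begin{proof}
Let $\mathfrak g=\Lie\,G$. The Lie algebra $\mathfrak g_{s}$ of $G_{s}$ is the base change of $\mathfrak g$ along the Taylor map $\U\to\U[\e]/(\e)^{s+1}$. If $\mathfrak g$ is not perfect, then $\dim\mathfrak g_{s}/[\mathfrak g_{s},\mathfrak g_{s}]$ is unbounded. This dimension is at most $\dim M_{s}+\dim\mathfrak g$, so $\delta(G)=\infty$.

If $\mathfrak g$ is perfect, then so is $\mathfrak g_{s}$, and $[(\e)\mathfrak g_{s},(\e)\mathfrak g_{s}]=(\e)^{2}\mathfrak g_{s}$. Hence $\delta(G)\leq(n+1)\dim\mathfrak g$. Moreover $G_{s}^{\circ}/L(G_{s})$ is unipotent and perfect, so it is trivial. Thus $L(G)=G^{\circ}$.
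\end{proof}

\subsection{Differential transcendence of Stokes multipliers.}\label{sib}
Let $n=1$, let $p$ be a monic polynomial of degree $d\geq3$, and consider
\begin{equation}\label{osc}
\pz^{2}y=(p(z)+t)\,y.
\end{equation}
Translating $t$, we assume $p(0)=0$. Put $\mu=\frac12+\frac1d$ and $\omega=e^{2\pi i/(d+2)}$.

We use the following results of Sibuya (\cite{Si}, Theorems 6.1 and 19.1 and pages 116--118; they are restated in \cite{Sh}, \S2 and \S3). Equation \eqref{osc} has a normalized solution $f_{p}(z,t)$, entire in $(z,t)$, that decays as $z\to+\infty$. As $t\to\infty$ in a closed subsector of $|\arg t|<\pi$,
\begin{equation}\label{wkb}
\log|f_{p}(0,t)|=c_{d}\,\mathrm{Re}(t^{\mu})+o(|t|^{\mu}),\qquad
\frac{\pz f_{p}(0,t)}{f_{p}(0,t)}\sim-t^{1/2},
\end{equation}
where $c_{d}>0$ depends only on $d$. For $k\in\Z$, put $p_{k}(z)=\omega^{2k}p(\omega^{k}z)$ and
$$f_{k}(z,t)=f_{p_{k}}(\omega^{-k}z,\omega^{2k}t).$$
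These are solutions of \eqref{osc}, with $f_{k+d+2}=f_{k}$. The Wronskian $W(f_{k},f_{k+1})$ is a nonzero constant, independent of $t$. The \emph{Stokes multipliers} are the entire functions $C_{k}(t)$ defined by
$$f_{k}=C_{k}f_{k+1}+\widetilde C_{k}f_{k+2}.$$

Let $\mathcal S$ be the ring of entire functions $a(t)$ with $\log|a(t)|\leq o(|t|^{\mu})$. It is stable under $\partial_{t}$. It contains $\C[t]$, and all entire functions of order less than $\mu$. Let $\mathcal F$ be its field of fractions.

\begin{theo}\label{sibuya}
Every $C_{k}$ is differentially transcendental over $\mathcal F$. If $d=3$, then $C_{0}$ and $C_{1}$ are differentially independent over $\mathcal F$.
\end{theo}

The exponent $\mu$ cannot be increased, since $C_{k}$ itself has order $\mu$.

Multiply the $f_{k}$ by nonzero constants so as to obtain solutions $y_{k}$ with $W(y_{k},y_{k+1})=1$, and put $w_{k,l}=W(y_{k},y_{l})$. Then $w_{k,k+1}$ and $w_{k,k+d+1}$ are nonzero constants, and $w_{k,k+2}$ is a nonzero constant multiple of $C_{k}$. The Pl\"ucker identity gives
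\begin{equation}\label{plu}
w_{k,l}\,w_{k+1,l+1}=1+w_{k+1,l}\,w_{k,l+1}.
\end{equation}
This is the well known $T$-system of the equation (see \cite{DT} and \cite{KNS}, \S10).

We shall attach a torus of differential automorphisms to each of two overlapping sectors in the $t$-plane, and then compose elements of the two tori. Exponential tori acting on varieties of Stokes data appear in work of Paul and Ramis on Painlev\'e equations \cite{PR}.

Let $t$ vary on the Riemann surface of the logarithm, and put
$$\zeta_{q}=t^{\mu}\exp\Big(\frac{\pi i(q-1)}{d}-\frac{\pi i}{2}\Big),\qquad a_{j}=2c_{d}\sin\frac{\pi(j-1)}{d}.$$

\begin{lem}\label{asy}
Let $1\leq l-k\leq d+1$. As $t\to\infty$ in a closed subsector of $|\arg\zeta_{k+l}|<\frac{\pi}{2}+\frac{\pi}{d}$,
\begin{equation}\label{est}
\log|w_{k,l}|=a_{l-k}\,\mathrm{Re}\,\zeta_{k+l}+o(|t|^{\mu}).
\end{equation}
\end{lem}

\begin{proof}
Put $j=l-k$ and $q=k+l$. For $j=1$ and $j=d+1$ we have $a_{j}=0$, and \eqref{est} holds in every direction. Let $2\leq j\leq d$.

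Suppose first that $|\arg\zeta_{q}|<2\pi/d$. Put $t_{k}=e^{4\pi ik/(d+2)}t$. Then
$$\arg t_{k}=\pi+\frac{\arg\zeta_{q}}{\mu}-\frac{2\pi j}{d+2}\in\,]-\pi,\pi[,\qquad
\arg t_{l}=\pi+\frac{\arg\zeta_{q}}{\mu}+\frac{2\pi j}{d+2}\in\,]\pi,3\pi[.$$
Apply \eqref{wkb} at $t_{k}$ and at $e^{-2\pi i}t_{l}$. At $z=0$ we get $\pz f_{k}/f_{k}\sim-t^{1/2}$ and $\pz f_{l}/f_{l}\sim t^{1/2}$. Hence $W(f_{k},f_{l})\sim2t^{1/2}f_{k}(0,t)f_{l}(0,t)$. This proves \eqref{est} in these directions, because
$$c_{d}\big(t_{k}^{\mu}+(e^{-2\pi i}t_{l})^{\mu}\big)=c_{d}\,t^{\mu}\big(e^{2\pi ik/d}-e^{2\pi i(l-1)/d}\big)=a_{j}\zeta_{q}.$$

Now assume that \eqref{est} holds for all $(k,l)$ when $|\arg\zeta_{k+l}|<\beta$, where $\beta\geq2\pi/d$. Put $\beta'=\min(\beta,\pi/2)$. We have
$$a_{j-1}+a_{j+1}=2a_{j}\cos\tfrac{\pi}{d}>0,\qquad\zeta_{q}+\zeta_{q+2}=2\zeta_{q+1}\cos\tfrac{\pi}{d}.$$
So for $|\arg\zeta_{q+1}|<\beta'$, the product on the right of \eqref{plu} tends to infinity, and
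$$\log|w_{k,l}|+\log|w_{k+1,l+1}|=a_{j}\,\mathrm{Re}(\zeta_{q}+\zeta_{q+2})+o(|t|^{\mu}).$$
If $\arg\zeta_{q+1}\geq0$, then \eqref{est} is known for $w_{k,l}$, and it follows for $w_{k+1,l+1}$. If $\arg\zeta_{q+1}\leq0$, the roles are reversed. Thus \eqref{est} holds for all $(k,l)$ when $|\arg\zeta_{k+l}|<\beta'+\pi/d$. After finitely many steps we reach $\frac{\pi}{2}+\frac{\pi}{d}$.
\end{proof}

\begin{lem}\label{indep}
Let $\varphi_{1},\dots,\varphi_{N}$ be holomorphic for large $|\zeta|$ in a closed sector of opening greater than $\pi$, with $\log|\varphi_{i}|\leq o(|\zeta|)$. Let $\lambda_{1},\dots,\lambda_{N}\in\C$ be distinct. If $\sum e^{\lambda_{i}\zeta}\varphi_{i}=0$, then all the $\varphi_{i}$ vanish.
\end{lem}

\begin{proof}
Choose a direction near the bisector in which the numbers $\mathrm{Re}(\lambda_{i}\zeta)$ are distinct. After a rotation and a real translation, it is the positive axis, and the $\varphi_{i}$ are holomorphic on $|\arg\zeta|\leq\beta$, with $\pi/2<\beta<\pi$. Say $\mathrm{Re}\,\lambda_{1}$ is the largest. The relation gives $\varphi_{1}=O(e^{-c\zeta})$ on the positive axis, for some $c>0$. The Phragm\'en--Lindel\"of principle in each half of the sector gives
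$$\log|\varphi_{1}(\zeta)|\leq-c\,|\zeta|\,\frac{\sin(\beta-|\arg\zeta|)}{\sin\beta}+o(|\zeta|).$$
So $\varphi_{1}$ decays exponentially in a sector of opening greater than $\pi$. By Watson's lemma, $\varphi_{1}=0$. We conclude by induction on $N$.
\end{proof}

Let $\mathcal X_{q}$ be the finite family of the $w_{k,l}$ with $k+l=q$ and $2\leq l-k\leq d$. None of them is zero, by Lemma \ref{asy}. By \eqref{plu}, we have an equality of differential fields of meromorphic functions
$$\mathcal E:=\mathcal F\langle\mathcal X_{2},\mathcal X_{3}\rangle=\mathcal F\langle\mathcal X_{3},\mathcal X_{4}\rangle.$$

\begin{lem}\label{auto}
For each $c\in\C$ and each sign, there is a differential automorphism $\sigma_{c}^{\pm}$ of $\mathcal E$ over $\mathcal F$ that fixes $\mathcal X_{3\pm1}$ and multiplies each $w_{k,l}\in\mathcal X_{3}$ by $e^{ca_{l-k}}$.
\end{lem}

\begin{proof}
Consider differential polynomials over $\mathcal S$ in indeterminates corresponding to $\mathcal X_{3}$ and $\mathcal X_{3\pm1}$. Give the indeterminate of $w_{k,l}$, and all its derivatives, the weight $(a_{l-k},0)$ if $k+l=3$ and $(0,a_{l-k})$ otherwise.

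Since $\zeta_{3\pm1}=e^{\pm\pi i/d}\zeta_{3}$, Lemma \ref{asy} applies to both families in a common sector of opening $\pi+\pi/d$ in the variable $\zeta_{3}$. Fix a closed subsector of opening greater than $\pi$. By Cauchy's inequalities on discs of radius $1$ in $t$, the upper bound in \eqref{est} holds there for all derivatives of $w_{k,l}$. So the value of a homogeneous polynomial of weight $(\alpha,\beta)\in\mathbb R^{2}$ has the form
$$\exp\big((\alpha+\beta e^{\pm\pi i/d})\zeta_{3}\big)\,\varphi,\qquad\log|\varphi|\leq o(|\zeta_{3}|).$$
Distinct weights give distinct exponents. By Lemma \ref{indep}, every homogeneous component of a relation is a relation. Hence the ideal of relations is stable under the stated scaling and under its inverse. The scaling therefore induces an automorphism of $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sibuya}]
Put $x=w_{0,2}\in\mathcal X_{2}$ and $y=w_{0,3}\in\mathcal X_{3}$. By \eqref{plu},
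$$x\,w_{1,3}=1+y,\qquad w_{1,3}\in\mathcal X_{4}.$$
The automorphism $\sigma_{c}^{+}\circ\sigma_{-c}^{-}$ fixes $y$, and it sends $x$ to
$$x\,\frac{1+e^{ca_{3}}y}{1+y}.$$
Since $a_{3}>0$, the number $e^{ca_{3}}$ is an arbitrary element of $\C^{*}$, and $y$ is not constant by Lemma \ref{asy}.

Suppose that $R(x)=0$, where $R$ is a nonzero differential polynomial of order at most $s$ over $\mathcal F\langle y\rangle$. Composing $s+1$ of these automorphisms, we get
\begin{equation}\label{last}
R\left(x\,\frac{1+y\,h(y)}{(1+y)^{s+1}}\right)=0
\end{equation}
for every complex polynomial $h$ of degree $s$. By continuity, this holds whenever $\deg h\leq s$.

Choose $t_{0}$ at which the coefficients of $R$ are finite and not all zero, and at which $x$, $y$, $1+y$ and $\partial_{t}y$ do not vanish. Then $y$ is a local coordinate at $t_{0}$, so the $s$-jet of $h(y)$ at $t_{0}$ is arbitrary. Hence so is the $s$-jet of the argument of $R$ in \eqref{last}. Thus $R$, with its coefficients evaluated at $t_{0}$, vanishes on $\C^{s+1}$. This is a contradiction.

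Therefore $C_{0}$ is differentially transcendental over $\mathcal F\langle y\rangle$, and in particular over $\mathcal F$. Shifting all indices by $k$ gives the same conclusion for $C_{k}$.

Let $d=3$. Since $f_{5}=f_{0}$, the function $y$ is a nonzero constant multiple of $w_{3,5}$, hence of $C_{3}$. So $y$ is differentially transcendental over $\mathcal F$, and $x,y$ are differentially independent. Finally, $x\,w_{1,3}=1+y$ shows that $\mathcal F\langle C_{0},C_{1}\rangle=\mathcal F\langle x,y\rangle$. Thus $C_{0}$ and $C_{1}$ are differentially independent over $\mathcal F$.
\end{proof}

\end{document}
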